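\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sH}{\mathsf{H}}

\begin{document}

\title{Minigap of a Dirty Normal Metal--Superconductor Structure\\
of Arbitrary Shape in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small diffusive conductor attached to superconductors has a minigap
$E_g$ in its spectrum. Analytical results for $E_g$ have largely been
confined to effectively zero- or one-dimensional systems. We derive from
the Usadel equation an exact max--min principle for $E_g$. It holds for
any shape, magnetic field, spin-flip rate and complex pair potential,
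including the self-consistent one. The gap is open if and only if a
certain Schr\"odinger operator is positive. Without pair breaking,
$0.6627\le E_g\tau/\hbar\le\pi/2$, where $\tau$ is a classical diffusion
time, and both constants are optimal. A magnetic field cannot raise the
gap above its zero-field value, and it destroys the gap once any normal
disk in the sample encloses $4.81$ flux quanta. We also obtain the
exponent and the amplitude with which the gap closes in a general
geometry.
\end{abstract}

\maketitle

\section{Introduction}

Andreev reflection removes the low-lying states of a finite, disordered
normal metal (N) in contact with a superconductor (S)
\cite{mcmillan,golubov}. The resulting spectrum can be resolved in space
by tunneling \cite{gueron,lesueur}. Belzig, Bruder, and Sch\"on
\cite{bbs} computed it for a planar N-S system by solving the Usadel
equation \cite{usadel} numerically. They fitted the minigap of a layer of
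thickness $L_n$ by $E_g\propto(L_n+\mathrm{const}\,\xi)^{-2}$, with $\xi$
the coherence length, and saw it close under spin-flip scattering. For
narrow wires they included a magnetic field as an effective pair-breaking
rate.

Later analytical work has relied on a reduction of the dimension. For a
long wire with rigid boundary conditions, a first integral gives
$E_g=0.78D/L_n^2$ \cite{zhou,pilgram}, as well as the dependence on phase
\cite{ivanov} and on spin-flip scattering \cite{crouzy}. Thin bilayers
\cite{fominov} and nonideal interfaces \cite{hammer} have also been
treated. The gapless regions of multiterminal junctions have been located
using a single-node circuit \cite{padurariu} or a class of zero-energy
solutions \cite{amundsen}. For wide samples in a field \cite{cuevas}, and
for self-consistent pair potentials \cite{raj,foster}, the spectrum is
usually computed case by case. This leaves open what fixes the minigap of
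a general structure.

Here we answer this question with a variational principle,
Eq.~(\ref{main}), which requires no symmetry and no small parameter beyond
those of the Usadel theory. It is similar in spirit to Lehner's formula
for the outer spectral edge of a random matrix model \cite{lehner} and to
its recent extension to singular values \cite{parmaksiz}. To our knowledge
no such principle has been given for a superconductor with a magnetic
field and supercurrents. From it we deduce an exact criterion for the
existence of the gap, optimal bounds on its size, and the law by which it
closes.

\section{The model}

The sample is a bounded, connected region in up to three dimensions with a
smooth insulating surface. It comprises all N and S parts, joined without
tunnel barriers, and it may have holes. The normal density of states
$N_0(\bm r)$ and the diffusion constant $D(\bm r)$ lie between positive
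constants. The pair potential $\Delta=|\Delta|e^{i\varphi}$ and the
spin-flip rate $\Gamma\ge0$ are arbitrary bounded functions. The vector
potential $\bm A$ and the conductivity $\sigma\propto N_0D$ are Lipschitz
continuous. (In a planar geometry without field a jump of $\sigma$ is
allowed, since it disappears in the coordinate $\int dx/\sigma$.) We set
$\hbar=1$ and write
\[
\av{f}=\frac{\int N_0f}{\int N_0},\qquad
\Div\bm w=\frac{\nabla\cdot(N_0D\bm w)}{2N_0}.
\]
Let $H_0=-\Div\nabla$. Let $H_F$ be the operator obtained from
$H_0+2\Gamma$ by replacing $\nabla$ with $\tilde\nabla=\nabla-2ie\bm A$.
Both carry zero-current boundary conditions. At a Matsubara frequency
$\omega>0$ the Usadel equation is
\begin{equation}
\label{usadel}
(H_F+\Lambda)F=\Delta,\qquad (H_0+\Lambda)G=\omega ,
\end{equation}
where the real multiplier $\Lambda(\bm r)$ enforces $|F|^2+G^2=1$.
Eliminating $\Lambda$ gives the form used in Ref.~\cite{bbs}.

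We regard $F$ and $\Delta$ as real two-component vectors and put
$\bm n=(\bm n_\perp,n_3)=(F,G)$, $\bm b=(\Delta,\omega)$, and
$\sH=\mathrm{diag}(H_F,H_0)$. Then Eq.~(\ref{usadel}) describes the
stationary points, among unit vector fields, of
\[
S[\bm n]=\tfrac12\av{\bm n\cdot\sH\bm n}-\av{\bm b\cdot\bm n}.
\]

We use linear elliptic regularity, the scalar maximum principle, and the
compact embedding of the Sobolev space $W^{2,4}$ in $C^1$. We also need
three further standard results.

(i) The diamagnetic inequalities \cite{ouhabaz} state that
$|\tilde\nabla f|\ge|\nabla|f||$ and, for $\epsilon>0$,
\begin{align*}
|(1+\epsilon H_F)^{-1}f|&\le(1+\epsilon H_0+2\epsilon\Gamma)^{-1}|f|\\
&\le(1+\epsilon H_0)^{-1}|f| .
\end{align*}

(ii) Let $\cL$ be a linear elliptic system with Neumann conditions whose
two components are coupled only by nonpositive terms without derivatives.
If $\cL w=(1,1)$ for some $w$ with positive components, then $\cL$ is
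invertible and $|\cL^{-1}f|\le w\max|f|$ componentwise \cite{protter}.

(iii) If $\eta\in W^{2,4}$ has zero normal derivative and its Laplacian
obeys $|\nabla^2\eta|\le C(1+|\nabla\eta|^2)$, then the $W^{2,4}$ norm of
$\eta$ is bounded in terms of $C$ and $\max|\eta|$ \cite{amann}.

\emph{The physical solution.} A minimizer of $S$ exists by lower
semicontinuity. It has $G\ge0$, since otherwise $G\to|G|$ would lower $S$.
Consider any finite-action solution with $G\ge0$. Its multiplier is
\begin{equation}
\label{Lambda}
\Lambda=\bm b\cdot\bm n-2\Gamma|F|^2
-\tfrac D2\bigl(|\tilde\nabla F|^2+|\nabla G|^2\bigr).
\end{equation}
Thus $\Lambda\le\max|\bm b|$, and the maximum principle gives
$G\ge\omega/\max|\bm b|$. We multiply the equation for $G$ by $f^2/G$,
with $f$ real and bounded, and use
$\nabla G\cdot\nabla(f^2/G)\le|\nabla f|^2$. This yields
\begin{equation}
\label{ground}
\av{f(H_0+\Lambda)f}\ge\omega\av{f^2/G}.
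\end{equation}
By (i) the same bound holds for $H_F+\Lambda$. Any other unit field
$\bm n+\bm d$ has $2\bm n\cdot\bm d=-\bm d^2$, so that
\begin{equation}
\label{unique}
S[\bm n+\bm d]-S[\bm n]=\tfrac12\av{\bm d\cdot(\sH+\Lambda)\bm d}
\ge\tfrac\omega2\av{\bm d^2}.
\end{equation}
Hence exactly one solution has $G\ge0$, and we call it the physical
solution. Uniqueness arguments of this kind are known for harmonic maps
and Ginzburg--Landau functionals \cite{ignat}.

\emph{An iteration.} Fix $\epsilon>0$ and a real, $\omega$-independent
unit field $\bm n_0$ with zero third component. Define
\begin{equation}
\label{iter}
\bm m_j=(1+\epsilon\sH)^{-1}(\bm n_j+\epsilon\bm b),\quad
\bm n_{j+1}=\bm m_j\big/\sqrt{\bm m_j^2}.
\end{equation}
Related iterations are used in circuit theory \cite{nazarov} and for matrix
Dyson equations \cite{helton}. We claim that $\bm n_j$ tends in mean square
to the physical solution if first $j\to\infty$ and then $\epsilon\to0$.

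The two steps minimize $S[\bm m]+\av{(\bm m-\bm n)^2}/2\epsilon$ over all
$\bm m$ and over unit fields $\bm n$, respectively. Therefore
$S_\epsilon[\bm m]=S[\bm m]+\av{(|\bm m|-1)^2}/2\epsilon$ drops by at least
$\av{(\bm m_{j+1}-\bm m_j)^2}/2\epsilon$ per cycle, and the increments tend
to zero. The $\bm m_j$ have bounded gradient energy and third component at
least $\epsilon\omega$. They thus have accumulation points, and each one
solves $(\sH+\Lambda)\bm m=\bm b$ with $\Lambda=(1-1/|\bm m|)/\epsilon$.
Since $(|\bm m|-1)^2$ is convex in $\bm m^2$,
\[
S_\epsilon[\bm m+\bm d]-S_\epsilon[\bm m]
\ge\tfrac12\av{\bm d\cdot(\sH+\Lambda)\bm d}.
\]
This is positive by Eq.~(\ref{ground}) with $m_3$ in place of $G$, so
$\bm m_j$ converges to the unique minimizer of $S_\epsilon$. Finally,
$\min S_\epsilon\le\min S$. As $\epsilon\to0$ the gradient energy
therefore stays bounded, $|\bm m|\to1$, and every accumulation point
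minimizes $S$. This proves the claim.

\emph{The density of states.} Now let $\omega$ be complex with
$\re\omega>0$, so that all three components of $\bm m_j$ are complex. The
iteration maintains the causality condition
\begin{equation}
\label{tube}
\re m_3>|\im\bm m_\perp| .
\end{equation}
For the linear step this follows from (i), with a margin
$\epsilon\re\omega$. For the normalization, put
$\hat m=\bm m\cdot\hat{\bm\tau}$ with Pauli matrices $\hat{\bm\tau}$.
Condition (\ref{tube}) says that $\hat\tau_3\hat m$ has a positive
Hermitian part. The same then holds for $\hat\tau_3(\hat m+iy)$ with real
$y$, and for its inverse. Hence $\bm m^2\notin(-\infty,0]$, and
\[
\frac{\hat m\hat\tau_3}{\sqrt{\bm m^2}}
=\frac1\pi\,\mathrm{P}\!\!\int dy\,[\hat\tau_3(\hat m+iy)]^{-1}
\]
has a positive Hermitian part. This is (\ref{tube}) for the normalized
vector.

The third component of each $\bm n_j$, averaged with any bounded
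nonnegative weight, is thus analytic with positive real part for
$\re\omega>0$. For real $\omega$ it is real and at most 1. By Vitali's
theorem the limit $G$ shares these properties, and Herglotz's theorem gives
\begin{equation}
\label{spectral}
G_\omega(\bm r)=\frac1\pi\int dE\,\frac{N(E,\bm r)}{N_0}\,
\frac{\omega}{\omega^2+E^2}.
\end{equation}
Here $N=N_0\re G_{-iE+0}$ is the local density of states (DOS), understood
as a positive measure, even in $E$. It is the weak limit of the spectral
measures of the iterates. The minigap $E_g$ is the largest energy such that
$N$ vanishes throughout the sample for $|E|<E_g$.

The next section treats, in turn,
\begin{itemize}
\item[A.] the exact value of $E_g$ in a general structure;
\item[B.] its relation to the diffusion time at zero field;
\item[C.] its suppression by a magnetic field.
\end{itemize}

\section{Results and discussion}

\subsection{Minigap in an arbitrary structure}

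Inside a gap we have $\omega=-iE$ and imaginary $G$. This suggests the
parametrization
\begin{equation}
\label{param}
G=-i\tan\beta,\qquad F=e^{i\chi}/\cos\beta
\end{equation}
with real $\beta$ and $\chi$. Put $\vartheta=\chi-\varphi$,
$\bm P=\nabla\chi-2e\bm A$, and $\bm p_\pm=\nabla\beta\pm\bm P$, and define
two local energies,
\begin{equation}
\label{local}
\begin{split}
\cE_\pm(\bm r)={}&-\Div\bm p_\pm
-\bigl(\tfrac D2\bm p_\pm^2+2\Gamma\bigr)\tan\beta\\
&+|\Delta|\sin(\beta\pm\vartheta).
\end{split}
\end{equation}
A \emph{trial pair} $(\beta,\chi)$ has $0\le\beta<\pi/2$, with $\beta$ and
$e^{i\chi}$ continuously differentiable up to the surface. The vectors
$\bm p_\pm$ must be tangential to the surface and have bounded
$\Div\bm p_\pm$. The phase may wind around holes. Our main result is
\begin{equation}
\label{main}
E_g=\sup_{\beta,\chi}\ \inf_{\bm r}\ \min\{\cE_+(\bm r),\cE_-(\bm r)\},
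\end{equation}
where the supremum runs over trial pairs and the infimum ignores sets of
measure zero. We prove the two inequalities separately, after some
preparation.

\emph{An ordering of Green's functions.} Write $[F,g]$ for the vector
$(F,-ig)$, whose square $|F|^2-g^2$ is a Lorentz metric. In this notation
$\bm b=\bm b_E=[\Delta,E]$. We say that $[F,g]\preceq[F',g']$ if
$g'-g\ge|F'-F|$. This light-cone order has three properties.

(a) The operator $(1+\epsilon\sH)^{-1}$ preserves it, by (i).

(b) A vector lying between two vectors of positive square has positive
square. Otherwise it would be $\succeq0$ or $\preceq0$, and so would the
upper or the lower vector.

(c) Normalization preserves the order of vectors of positive square. By
(b) we may differentiate along the segment that joins them. In a Lorentz
frame in which $\bm m$ is a spatial axis, the derivative of
$\bm m/\sqrt{\bm m^2}$ deletes one spatial component and rescales the
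others by a positive factor. It therefore maps the forward cone into
itself.

For $\bm n$ of the form (\ref{param}) and
$\Lambda=\bm n\cdot(\bm b_E-\sH\bm n)$ we have the identity
\begin{gather}
\label{identity}
(\sH+\Lambda)\bm n-\bm b_E=\sum_\pm(\cE_\pm-E)\,\bm k_\pm,\\
\bm k_\pm=\frac{[\,e^{i\chi}(\sin\beta\pm i\cos\beta),\,1\,]}
{2\cos^2\beta}\succeq0 .\nonumber
\end{gather}
To check it, call the left side $[t_\perp,t]$. Both sides are orthogonal to
$\bm n$, so two components suffice. Differentiation gives
\begin{align}
t&-\sin\beta\,\re(e^{-i\chi}t_\perp)+E\nonumber\\
&=H_0\beta-\bigl(\tfrac D2|\nabla\beta|^2+\tfrac D2\bm P^2+2\Gamma\bigr)
\tan\beta\nonumber\\
&\quad+|\Delta|\sin\beta\cos\vartheta=\tfrac12(\cE_++\cE_-),\label{sum}
\end{align}
and
\begin{align*}
\cos\beta\,&\im(e^{-i\chi}t_\perp)
=-\Div\bm P-D\tan\beta\,\bm P\cdot\nabla\beta\\
&+|\Delta|\cos\beta\sin\vartheta=\tfrac12(\cE_+-\cE_-),
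\end{align*}
as required. In particular, the Usadel equation becomes $\cE_+=\cE_-=E$.

\emph{Every trial pair gives a lower bound.} Let a trial pair have
$\cE_\pm\ge\bar E>0$, and fix $0<E'<\bar E$. Let $\bar{\bm n}$ be its
vector (\ref{param}), and let $\underline{\bm n}$ be the same vector with
$\beta\to-\beta$. Take $\Lambda$ as in Eq.~(\ref{identity}) with
$E=\bar E$; it is bounded. Define the scalar
\[
\rho=1+\epsilon(1+\epsilon H_0)^{-1}\Lambda .
\]
As $\epsilon\to0$, $\rho-1=O(\epsilon)$ while $H_0\rho$ stays bounded.
Hence $\rho\to1$ in $C^1$. By the product rule and Eq.~(\ref{identity}),
\begin{multline*}
\epsilon^{-1}\bigl\{(1+\epsilon\sH)(\rho\bar{\bm n})-\bar{\bm n}
-\epsilon\bm b_{E'}\bigr\}=\sum_\pm(\cE_\pm-\bar E)\bm k_\pm\\
+[0,\bar E-E']+(\rho-1)\sH\bar{\bm n}
-D\nabla\rho\cdot\tilde\nabla\bar{\bm n},
\end{multline*}
where $\tilde\nabla$ acts as $\nabla$ on the third component. The last two
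terms vanish uniformly, so the right side is $\succeq0$ for small
$\epsilon$. Property (a) and the reflection $[F,g]\to[F,-g]$ now give, for
all $|E|\le E'$,
\begin{equation}
\label{barrier}
\begin{split}
(1+\epsilon\sH)^{-1}(\bar{\bm n}+\epsilon\bm b_E)
&\preceq\rho\bar{\bm n},\\
(1+\epsilon\sH)^{-1}(\underline{\bm n}+\epsilon\bm b_E)
&\succeq\rho\underline{\bm n}.
\end{split}
\end{equation}

Start the iteration (\ref{iter}) from $\bm n_0=[e^{i\chi},0]$, which lies
between $\underline{\bm n}$ and $\bar{\bm n}$. Suppose that
$\underline{\bm n}\preceq\bm n_j\preceq\bar{\bm n}$ for $|E|\le E'$. Then
(a) and Eq.~(\ref{barrier}) give
$\rho\underline{\bm n}\preceq\bm m_j\preceq\rho\bar{\bm n}$. By (b) and
compactness, $\bm m_j^2$ is positive and bounded away from zero. By (c),
$\underline{\bm n}\preceq\bm n_{j+1}\preceq\bar{\bm n}$.

It follows by induction that every iterate continues analytically through
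the segment $\omega=-iE$, $|E|<E'$, and has an imaginary third component
there. Its spectral measure vanishes on this interval, and so does the
limit $N$. Hence $E_g\ge\bar E$.

\emph{The best bound is exact.} At $\beta=0$, $E=0$ the Usadel equation
reduces to
\begin{equation}
\label{phase}
\Div\bm P=|\Delta|\sin(\chi-\varphi).
\end{equation}
A solution is obtained by minimizing
$\av{D\bm P^2/4-|\Delta|\cos\vartheta}$ over single-valued $\chi$. The
supremum in Eq.~(\ref{main}) is thus never negative, which settles the
case $E_g=0$. For $E_g>0$ we construct a trial pair with $\cE_\pm=E$ for
every $0\le E<E_g$.

We begin at zero energy. For $|E|\ge E_g$ we have
$(\omega^2+E^2)^{-1}\le2(E_g^2+E^2)^{-1}$. Together with $G\le1$,
Eq.~(\ref{spectral}) then gives $G_\omega\le2\omega/E_g$. The physical
solutions have bounded action, so along a sequence $\omega\to0$ the
function $F_\omega$ converges to some $F_0$ with $|F_0|=1$, and the
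gradients converge weakly. The field $\im(F_0^*\nabla F_0)$ is curl free,
so locally $F_0=e^{i\chi_0}$ with square-integrable $\nabla\chi_0$. The
conservation law $\Div\im(F^*\tilde\nabla F)=\im(\Delta^*F)$ passes to the
limit. Thus $\chi_0$ solves Eq.~(\ref{phase}) and is of class $W^{2,4}$.

With any solution $\chi_0$ of Eq.~(\ref{phase}) we associate the operator
\begin{equation}
\label{stab}
\begin{split}
\cH&=H_0+\Lambda_0,\\
\Lambda_0&=|\Delta|\cos(\chi_0-\varphi)-\tfrac D2\bm P^2-2\Gamma ,
\end{split}
\end{equation}
and we call its lowest eigenvalue $\lambda$. Gradient energy can only drop
in a weak limit, so Eq.~(\ref{Lambda}) implies
$\limsup\av{\Lambda f^2}\le\av{\Lambda_0f^2}$. Equation (\ref{ground})
therefore yields $\lambda\ge E_g/2$ for the phase just constructed. In
particular, $v=\cH^{-1}1$ exists and is positive.

To raise the energy we use the angles $\alpha_\pm=\beta\pm\chi$, which are
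the phases of the Riccati amplitudes \cite{schopohl}. The linearization of
$\cE_\pm$ in these variables is
\begin{multline}
\label{lin}
(\cL\eta)_\pm=\bigl(H_0-D\tan\beta\,\bm p_\pm\!\cdot\!\nabla
+|\Delta|\cos(\beta\pm\vartheta)\bigr)\eta_\pm\\
-\frac{D\bm p_\pm^2+4\Gamma}{4\cos^2\beta}\,(\eta_++\eta_-).
\end{multline}
The coupling has the sign required in (ii), whatever the field. At
$(\beta,\chi)=(0,\chi_0)$ we have $\cL(v,v)=(1,1)$, so $\cL$ is
invertible. The implicit function theorem in $W^{2,4}$ gives a solution of
$\cE_\pm=E$ that is analytic near $E=0$. By its local uniqueness, $\beta$
is odd and $\chi$ is even in $E$. At $E=i\omega$ the phase $\chi$ is
therefore real and $G=\omega v+O(\omega^3)$ is real and positive. This is
the physical solution.

We continue this branch to larger real $E$ for as long as
$w_\pm=\partial_E\alpha_\pm$ is positive. Since $\cL w=(1,1)$, the operator
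$\cL$ remains invertible. Moreover $w_\pm\ge1/\max|\Delta|$, as one sees by
dropping the last term of Eq.~(\ref{lin}) and applying the maximum
principle. By analyticity, for $E<E_g$ the branch satisfies
\begin{equation}
\label{tanbeta}
\tan\beta=\frac1\pi\int dE'\,\frac{N(E',\bm r)}{N_0}\,\frac{E}{E'^2-E^2}.
\end{equation}

Suppose that the branch ended at some $E_1<E_g$. For $E\le E_1$, the kernel
in Eq.~(\ref{tanbeta}) and its $E$-derivative are bounded by a multiple of
the kernel in Eq.~(\ref{spectral}) at $\omega=E_g$. Thus $\tan\beta$ and
$w_++w_-=2\partial_E\beta$ are uniformly bounded, and $\alpha_\pm$
converges uniformly as $E\to E_1$. Each equation $\cE_\pm=E$ contains only
the gradient of its own angle, so (iii) applies to
$\alpha_\pm(E)-\alpha_\pm(0)$. The convergence therefore holds in $C^1$,
and by the equation also in $W^{2,4}$.

By (ii), $\cL^{-1}$ is uniformly bounded in the maximum norm. The limiting
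operator then has no kernel, and is invertible by the Fredholm
alternative. The branch continues beyond $E_1$ with $w_\pm>0$, which is a
contradiction. It thus supplies the required trial pairs for all $E<E_g$,
and Eq.~(\ref{main}) is proved.

\emph{Existence of the gap.} As a consequence, \emph{the spectrum is gapped
if and only if Eq.~(\ref{phase}) has a vortex-free solution with
$\lambda>0$.} Necessity was shown above, along with $E_g\le2\lambda$. For
sufficiency, the trial pair $(tv,\chi_0)$ has $\cE_\pm=t+O(t^2)$. At most
one such $e^{i\chi_0}$ exists, because each generates the physical
solution. The criterion thus tells which of the zero-energy solutions with
$G=0$, such as those used in Ref.~\cite{amundsen}, is realized.

In one dimension $E_g$ is customarily identified with the largest energy
that admits a real solution \cite{zhou,pilgram,ivanov,crouzy}. Equation
(\ref{main}) justifies this rule in every geometry. It also shows that one
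need not solve the equation to certify a gap.

\subsection{Minigap and diffusion time}

Let $\bm A=0$ and $\Delta\ge0$, with $\Delta\not\equiv0$, and take first
$\Gamma=0$. Then $\cH=H_0+\Delta$ is positive, and $\chi=0$ on the whole
branch. We define
\begin{equation}
\tau=\max_{\bm r}v,\qquad (H_0+\Delta)v=1 .
\end{equation}
Here $v(\bm r)$ is twice the mean lifetime of a classical particle that
diffuses from $\bm r$ and is absorbed at the rate $2\Delta$. For every
shape and every profile of $\Delta$,
\begin{equation}
\label{bounds}
c\le E_g\tau\le\frac\pi2,\qquad
c=\max_{y}\frac{y}{\cosh y}=0.6627\ldots
\end{equation}

For the lower bound, set $\tan\beta=\sinh\psi$, which gives
\begin{equation}
\label{psi}
\cE_\pm=(H_0\psi+\Delta\sinh\psi)/\cosh\psi .
\end{equation}
The trial function $\psi=yv/\tau$ has $\cE_\pm\ge y/(\tau\cosh y)$. For the
upper bound, Eq.~(\ref{sum}) shows that the branch obeys
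$(H_0+\Delta)\beta\ge E$. Hence $Ev\le\beta<\pi/2$ for all $E<E_g$. Such
scalar comparisons are familiar from nonlinear heat generation
\cite{keller}.

Neither constant can be improved. Consider a normal wire $0<x<L_n$ attached
to a superconductor at $x<0$, and let $\Delta\to\infty$.

First let the cross section, which we absorb in $N_0$, decay as $e^{-x/a}$
with $a\ll L_n$ and constant $D$. Then $0\le v'\le2a/D$ and
$\tau\simeq2aL_n/D$. Take $\beta=\beta_1v/\tau$ with any $\beta_1<\pi/2$.
In S we have $\Delta(\beta-\sin\beta)=O(\Delta^{-1/2})$, so that
$\cE_\pm\tau\ge\beta_1-O(a/L_n)$. Thus $E_g\tau\to\pi/2$.

Next keep $\sigma$ constant and concentrate the weight $N_0$ of the normal
part at $x=L_n$, which describes a grain at the end of a thin wire. In N the
branch obeys $H_0\psi=E\cosh\psi\ge E\psi/c$. The argument leading to
Eq.~(\ref{ground}) then gives $E_g\le c\lambda_N$, where $\lambda_N$ is the
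lowest eigenvalue of $H_0$ on functions that vanish in S. Both $\tau$ and
$1/\lambda_N$ tend to $2L_n(N_0D)^{-1}\int_0^{L_n}N_0\,dx$, so that
$E_g\tau\to c$.

For the planar bilayer of Ref.~\cite{bbs}, $\tau$ can be found for any
profile $\Delta(x)$. Let $u>0$ solve $(H_0+\Delta)u=0$ with $u'=0$ at the
outer surface of S. In N it has the form $u\propto x+\ell$, which defines a
length $\ell$. Green's identity in S gives $v(0)=\tau_s+\ell v'(0_+)$, with
$\tau_s=\int_SN_0u\big/\int_SN_0\Delta u$. If $\Delta(x)$ is nonincreasing,
the maximum principle applied to $\sigma v'$ shows that $v$ increases.
Since $v'=2(L_n-x)/D$ in N,
\begin{equation}
\label{layer}
\tau=\tau_s+\frac{(L_n+\ell)^2-\ell^2}{D}.
\end{equation}
For a step profile and thick S one has $\tau_s=1/\Delta$ and
$\ell=\xi\sigma_n/\sigma_s$, with $\xi=(D_s/2\Delta)^{1/2}$. Equations
(\ref{bounds}) and (\ref{layer}) account for the shifted inverse-square law
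fitted in Ref.~\cite{bbs}, and they bound $E_g$ at every thickness. The
known limits are $E_g\tau=1$ at $L_n=0$ and $E_g\tau=0.78$ at
$L_n\to\infty$.

Now add spin-flip scattering in N. The choice $\chi_0=0$ maximizes
$\Lambda_0$, so the gap closes when $H_0+\Delta-2\Gamma$ acquires a zero
mode. In N this mode is $\cos q(L_n-x)$, and matching it to $u$ gives
\begin{equation}
q\ell\tan(qL_n)=1,\qquad \Gamma_c=Dq^2/4 ,
\end{equation}
with $qL_n<\pi/2$. Self-consistency enters only through $\ell$. For
$\ell\to0$ we recover $\Gamma_c=\pi^2D/16L_n^2$ \cite{crouzy}. For equal
material parameters and any profile below the bulk value $\Delta$, we have
$\ell\ge\xi$. At $L_n=1.1\xi$ this implies $\Gamma_c<0.33\Delta$, somewhat
below the numerical estimate $0.4\Delta$ of Ref.~\cite{bbs}.

\subsection{Minigap in a magnetic field}

Averaging the term $D\bm P^2/2$ of Eq.~(\ref{stab}) across a narrow wire
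gives the effective pair-breaking rate of Ref.~\cite{bbs}. The following
three results need no such averaging.

\emph{A field cannot enlarge the gap.} Let $(\beta,\chi)$ be a trial pair.
The minimum of $\cE_\pm$ is at most their mean (\ref{sum}). This mean can
only grow if we drop $\bm P^2$ and replace $|\Delta|\cos\vartheta$ by any
$\Delta'\ge|\Delta|$. The result is the local energy of the trial pair
$(\beta,0)$ in a field-free problem. Equation (\ref{main}) thus implies
\begin{equation}
\label{dia}
E_g[\Delta,\bm A]\le E_g[\Delta',0]\qquad\text{if }|\Delta|\le\Delta' .
\end{equation}

The conclusion survives self-consistency. For real $\omega$, both steps of
Eq.~(\ref{iter}) preserve the inequalities $|F|\le F'$ and $G\ge G'$
between the two problems, the first step by (i). They therefore hold for
the physical solutions. Let $\Delta$ solve the gap equation
$\Delta=2\pi TU(\bm r)\sum_\omega F_\omega$ in the field, with $T>0$, a
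bounded coupling $U\ge0$, and a frequency cutoff. Iterating the field-free
gap equation from $|\Delta|$ then gives a bounded increasing sequence. By
Eq.~(\ref{unique}), $F$ depends continuously on $\Delta$ in mean square, so
the limit is a self-consistent $\Delta'\ge|\Delta|$. For every
self-consistent state in a field there is thus one at zero field whose gap
is at least as large.

\emph{A universal critical flux.} Suppose that a film contains a
homogeneous normal disk of radius $R$, in a perpendicular field $B$ that is
uniform over the disk. For a vortex-free phase, the circulation of $\bm P$
around a concentric circle of radius $r$ is $-2eB\pi r^2$. The angular
average of $\bm P^2$ is therefore at least $(eBr)^2$. The function
$f=J_0(eBr^2/2)$ solves $\nabla^2f+(eBr)^2f=0$. If its first zero lies in
the disk, we cut it off there and obtain $\av{f\cH f}\le0$ for every
$\chi_0$. Hence
\begin{equation}
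\label{flux}
E_g=0\quad\text{if}\quad\pi R^2|B|\ge2j_{0,1}\Phi_0\simeq4.81\,\Phi_0 ,
\end{equation}
where $j_{0,1}$ is the first zero of $J_0$ and $\Phi_0=\pi/|e|$. This holds
however the superconductors are arranged and however strong they are.

\emph{The closing of the gap.} Let $\bm A$, $\Delta$, and $\Gamma$ vary
continuously through a point at which a solution $\chi_0$ has $\lambda=0$.
We assume that at this point $\Gamma$ or the magnetic field is nonzero in
some part of the sample. Let $\phi>0$ be the ground state of $\cH$, with
$\av{\phi^2}=1$. Both operators
\[
K=\cH+\tfrac D2\bm P^2+2\Gamma,\qquad M=H_F+\Lambda_0
\]
are then strictly positive. For $K$ this is evident. For $M$, (i) gives
$M\ge0$, and a zero mode would require modulus $\phi$, $\Gamma\equiv0$, and
$\bm A$ locally a gradient.

In the variables $(\beta,\chi)$ the linearized Usadel equation at $\beta=0$
is $\mathrm{diag}(\cH,K)$. Since $K>0$, the phase $\chi_0$ continues
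through the threshold, and so do $\lambda$ and $\phi$. We prescribe
$s=\av{\phi\tan\beta}$ and treat $E$ as an unknown. Because $\av\phi\ne0$,
the implicit function theorem gives a solution that is analytic in $s$,
uniformly near the threshold. The quantities $\beta$ and $E$ are odd in
$s$, while $F$ and $\Lambda$ are even. Projecting
$(H_0+\Lambda)\tan\beta=E$ on $\phi$ gives
\begin{equation}
\label{project}
E\av\phi=\lambda s+\av{\phi\,(\Lambda-\Lambda_0)\tan\beta}.
\end{equation}

At the threshold $\tan\beta=s\phi+O(s^3)$, and therefore
\[
F=e^{i\chi_0}+\tfrac12s^2f+O(s^4),\qquad f=e^{i\chi_0}(\phi^2+i\zeta),
\]
with real $\zeta$. The equation for $F$ gives
$\Lambda-\Lambda_0=-\tfrac12s^2e^{-i\chi_0}Mf+O(s^4)$, where
\[
e^{-i\chi_0}Me^{i\chi_0}=K-iD\bm P\cdot\nabla-i\Div\bm P .
\]
Since $\Lambda$ is real, $K\zeta=J$ with
$J=D\bm P\cdot\nabla\phi^2+\phi^2\Div\bm P$. Equation (\ref{project})
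becomes
\begin{equation}
\label{cubic}
E\av\phi=\lambda s-\tfrac12\kappa s^3+O(s^5).
\end{equation}
The coefficient $\kappa$ is continuous, and at the threshold it equals
\begin{equation}
\label{kappa}
\kappa=\av{f^*Mf}=\av{\phi^2K\phi^2}-\av{JK^{-1}J}>0 .
\end{equation}
The term containing $J$ describes the redistribution of the spectral
supercurrent.

For small $\lambda>0$, the first maximum of $E(s)$ is the gap. It is a
lower bound by Eq.~(\ref{main}). It is an upper bound because $ds/dE$
diverges there, which Eq.~(\ref{tanbeta}) forbids inside the gap. For small
$\lambda<0$ we put $s=it$ and $E=i\omega$. The root with $t>0$ has
$G\simeq t\phi>0$ and is therefore the physical solution, and we let
$\omega\to0$. To leading order in $\lambda$,
\begin{align}
\label{close}
E_g&=\frac{(2\lambda/3)^{3/2}}{\av\phi\sqrt\kappa}, &&\lambda>0,\\
\label{open}
N(0,\bm r)&=N_0\,\phi(\bm r)\sqrt{2|\lambda|/\kappa}, &&\lambda<0 .
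\end{align}

Two known cases serve as checks. A uniform superconductor has $\phi=1$,
$\lambda=\Delta-2\Gamma$, and $\kappa=\Delta$, which gives the threshold
behavior of Abrikosov and Gor'kov \cite{ag}. A long layer with a rigid
boundary has $\phi=\sqrt2\sin(\pi x/2L_n)$, $\lambda=2(\Gamma_c-\Gamma)$,
and $\kappa=4\Gamma_c$. In units of $D/L_n^2$ we find
$E_g=2[2(\Gamma_c-\Gamma)/3]^{3/2}$, and also
$N(0,L_n)=N_0[2(\Gamma-\Gamma_c)/\Gamma_c]^{1/2}$. Both agree with
Ref.~\cite{crouzy}. The assumption of a field or of spin-flip scattering
cannot be dropped, since a junction biased only by a phase difference
closes its gap linearly at $\pi$ \cite{ivanov}.

\section{Conclusions and Outlook}

The minigap of a diffusive structure is the largest number below which two
local energies can be kept from falling anywhere in the sample. This
principle holds for any shape, field, and pair potential. It reduces the
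existence of the gap to the sign of one eigenvalue, and it turns the
Thouless estimate into the optimal inequalities (\ref{bounds}). In a
magnetic field it yields the comparison (\ref{dia}), the flux limit
(\ref{flux}), and the threshold laws (\ref{close}) and (\ref{open}). The
last of these predicts that a zero-bias tunneling map, taken just above the
threshold, images the ground state of $\cH$.

These results are exact within the Usadel theory, which omits the
exponentially small mesoscopic tails below $E_g$ \cite{ostrovsky}. We have
not treated tunnel barriers or spin splitting. Whether the ordering used
here extends to them is a natural next question.

\end{document}
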